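\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sff}{\mathrm{I\!I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Free boundary CMC hypersurfaces through prescribed points]{Deforming free boundary CMC hypersurfaces through prescribed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53A10, 35R35, 58E12}

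\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol, Piccione and Santoro on deforming equivariantly nondegenerate free boundary constant mean curvature (CMC) hypersurfaces as the mean curvature and the ambient metric vary. The symmetries are removed by making the hypersurfaces pass through finitely many fixed points. Existence and uniqueness up to congruence then come from a single equation with invertible linearization.
\end{abstract}

\maketitle

\section{Introduction}

A film that divides a container into two parts of given volume is in equilibrium when it has constant mean curvature (CMC) and meets the wall at a right angle. Hypersurfaces with these two properties in a Riemannian manifold with boundary are called free boundary CMC hypersurfaces.

One may ask whether such a hypersurface $\Sigma_0\subset M$ survives a small change of the mean curvature or of the metric. When $\Sigma_0$ has no nonzero Jacobi fields, the Implicit Function Theorem shows that it does. This leaves out the flat disk and the critical catenoid in the unit ball, on which rotations induce Jacobi fields. Bettiol, Piccione and Santoro~\cite{BPS} treated the case in which $\Sigma_0$ is \emph{equivariantly nondegenerate}, that is, Killing fields account for all of its Jacobi fields. They applied their result to disks and annuli in space forms, and Dorofeev and Pigazzini~\cite{DP} recently applied it to catenoids in hyperbolic balls. Our purpose is to give a short proof of it.

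\begin{mainthm}
Let $g_\lambda$ be a smooth family of metrics on $M$, and let $\Sigma_0\subset(M,g_{\lambda_0})$ be an equivariantly nondegenerate free boundary CMC hypersurface that has mean curvature $h_0$ and bounds a finite volume. Suppose that the Killing fields generating its Jacobi fields extend, smoothly in $\lambda$, to Killing fields of $g_\lambda$. Then, for $(h,\lambda)$ near $(h_0,\lambda_0)$, there is a free boundary hypersurface $\Sigma_{(h,\lambda)}\subset(M,g_\lambda)$ with constant mean curvature $h$, which depends smoothly on $(h,\lambda)$ and equals $\Sigma_0$ at $(h_0,\lambda_0)$. Any other such hypersurface near $\Sigma_0$ is congruent to $\Sigma_{(h,\lambda)}$.
\end{mainthm}

The precise statement is Theorem~\ref{thm:main}. Unlike \cite[Thm.~5.1]{BPS}, it does not require the metrics $g_\lambda$ to have the same normal directions along $\partial M$.

The proof goes as follows. Choose a basis $\psi_1,\dots,\psi_r$ of Jacobi fields and points $p_1,\dots,p_r\in\Sigma_0$ with $\psi_i(p_j)=\delta_{ij}$. We look for a graph $\Sigma_u$ over $\Sigma_0$ such that
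\begin{equation}\label{eq:intro}
H_{\Sigma_u}-h=\sum_{j=1}^r u(p_j)\,\psi_j
\qquad\text{and}\qquad \Sigma_u\perp\partial M.
\end{equation}
The linearization is invertible, so there is exactly one small solution. A flux identity forces $u(p_j)=0$, so this solution is CMC. Conversely, a small isometry makes any nearby free boundary CMC hypersurface pass through $p_1,\dots,p_r$, and it then solves \eqref{eq:intro}.

The proof in \cite{BPS} first builds a Banach manifold of hypersurfaces orthogonal to $\partial M$, by means of a Whitney-type extension lemma. It then adds $r$ unknown multipliers and takes a section of a submersion. For uniqueness, it compares the fibers of this submersion with the orbits of the isometries. The action of isometries on H\"older graphs is not differentiable, so this step relies on a theorem of Al\'\i as and Piccione~\cite{AP} on the smoothness of orbits. The abstract theorems of Bettiol, Piccione and Siciliano~\cite{BPSic1,BPSic2}, which cover closed hypersurfaces, meet the same difficulty with Banach bundles and a degree argument. None of these tools is needed here, because we only differentiate the motion of $r$ points.

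Several ingredients are borrowed. Treating the boundary angle as a second component of the equation follows M\'aximo, Nunes and Smith~\cite{MNS}; see also \cite{ACS}. Adding a projection onto the kernel is the form of Lyapunov--Schmidt reduction used by Simon~\cite{Simon}. Eliminating the added term by a flux identity is an idea of Kapouleas~\cite{Kap}, and is used in \cite{BPSic1,BPS}. Slices transverse to the orbits appear in \cite{BPSic1,BPSic2}, and ours is modeled on the three-point condition in Plateau's problem~\cite{Courant}. Our contribution is to let evaluation at points provide both the projection and the slice.

Section~\ref{sec:basic} fixes notation and states the two classical facts from elliptic theory that we use. The flux identity is proved in Section~\ref{sec:flux}, and the points $p_j$ are introduced in Section~\ref{sec:points}. Section~\ref{sec:main} contains the proof of the Main Theorem. In Section~\ref{sec:local}, we determine what happens when the Killing fields are only defined near $\Sigma_0$.

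\section{Free boundary hypersurfaces and Jacobi fields}\label{sec:basic}

\subsection{Definitions}
Let $(M^{n+1},g)$ be a Riemannian manifold with boundary, with outward unit normal $\vec n_{\partial M}$. A compact embedded hypersurface $\Sigma\subset M$ is \emph{admissible} if $\Sigma\cap\partial M=\partial\Sigma$ and it carries a unit normal field $\vec n$. We write $\sff^\Sigma(X,Y)=g(\nabla_XY,\vec n)$ and $H_\Sigma=\operatorname{tr}\sff^\Sigma$, and define $\sff^{\partial M}$ in the same way using $\vec n_{\partial M}$.

We say that $\Sigma$ has \emph{free boundary} if $g(\vec n,\vec n_{\partial M})=0$ along $\partial\Sigma$. In this case $\vec n_{\partial M}$ is the outward conormal of $\Sigma$. We say that $\Sigma$ \emph{bounds a finite volume} if it is the frontier of a relatively compact open set $\Omega\subset M$ lying only on the side to which $\vec n$ points.

Killing fields may be defined only on an open subset of $M$, and are always required to be tangent to $\partial M$. Two hypersurfaces are \emph{congruent} if one is mapped onto the other by an isometry between neighborhoods of them.

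Throughout, $\Lambda$ is a manifold, $(g_\lambda)_{\lambda\in\Lambda}$ is a smooth family of metrics on $M$, and $\Sigma_0$ is a smooth admissible free boundary hypersurface of $(M,g_{\lambda_0})$, with unit normal $\vec n_0$ and constant mean curvature $h_0$. We fix $\alpha\in(0,1)$ and, as in \cite{BPS}, measure closeness of hypersurfaces in the $C^{2,\alpha}$ topology.

\subsection{Graphs}
Since $\Sigma_0$ is transverse to $\partial M$ and $\vec n_0$ is tangent to $\partial M$ along $\partial\Sigma_0$, a partition of unity extends $\vec n_0$ to a vector field on $M$ tangent to $\partial M$. Its flow identifies a neighborhood $T$ of $\Sigma_0$ with $\Sigma_0\times(-\delta,\delta)$. In the resulting coordinates $(p,s)$,
\[
T\cap\partial M=\partial\Sigma_0\times(-\delta,\delta),
\qquad\text{and}\qquad
\dd s=g_{\lambda_0}(\,\cdot\,,\vec n_0)\ \text{ along }\Sigma_0.
\]
For $u\in C^{2,\alpha}(\Sigma_0)$ with $|u|<\delta$, the graph
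\[
\Sigma_u:=\{(p,u(p)):p\in\Sigma_0\}
\]
is admissible and diffeomorphic to $\Sigma_0$. We choose its normal to point into the region $s>u(p)$, and identify functions on $\Sigma_u$ with functions on $\Sigma_0$. Every nearby hypersurface is such a graph:

\begin{lemma}\label{lem:graph}
Suppose that the maps $x_k\colon\Sigma_0\to M$ converge to the inclusion in $C^{2,\alpha}$ and that $x_k(\partial\Sigma_0)\subset\partial M$. Then $x_k(\Sigma_0)=\Sigma_{v_k}$ for large $k$, with $v_k\to0$ in $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
Write $x_k=(\sigma_k,w_k)$, so that $\sigma_k\to\mathrm{id}$ and $w_k\to0$ in $C^{2,\alpha}$. For large $k$, the map $\sigma_k\colon\Sigma_0\to\Sigma_0$ is an embedding that sends the boundary to the boundary. Its image is thus open and closed, and meets every component, so $\sigma_k$ is a diffeomorphism. Since $\dd(\sigma_k^{-1})=(\dd\sigma_k)^{-1}\circ\sigma_k^{-1}$, the inverses are bounded in $C^{2,\alpha}$. Hence $v_k:=w_k\circ\sigma_k^{-1}$ satisfies $\|v_k\|_{C^{2,\alpha}}\le C\|w_k\|_{C^{2,\alpha}}\to0$.
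\end{proof}

\subsection{Jacobi fields}\label{sub:jacobi}
Computing mean curvature and unit normals with respect to $g_\lambda$, set
\[
H_\lambda(u):=H_{\Sigma_u}\in C^{0,\alpha}(\Sigma_0),\qquad
\Theta_\lambda(u):=g_\lambda(\vec n,\vec n_{\partial M})\big|_{\partial\Sigma_u}\in C^{1,\alpha}(\partial\Sigma_0).
\]
In coordinates, $H_\lambda(u)$ is a smooth function of $\lambda$ and the $2$-jet of $u$, and $\Theta_\lambda(u)$ is a smooth function of $\lambda$ and the $1$-jet of $u$. Therefore both are smooth maps of $(u,\lambda)$ into the indicated spaces.

Using the metric $g_{\lambda_0}$ and the nonnegative Laplacian $\Delta$ of $\Sigma_0$, define
\begin{align*}
J\psi&:=\Delta\psi-\big(\|\sff^{\Sigma_0}\|^2+\Ric(\vec n_0,\vec n_0)\big)\psi &&\text{on }\Sigma_0,\\
B\psi&:=\dd\psi(\vec n_{\partial M})+\sff^{\partial M}(\vec n_0,\vec n_0)\,\psi &&\text{on }\partial\Sigma_0.
\end{align*}
The graphs $\Sigma_{t\psi}$ have initial velocity $\psi\,\vec n_0$. By the usual variation formulas, the initial derivatives of their mean curvature and unit normal are $-J\psi$ and $-\nabla\psi$. That of $\Theta_{\lambda_0}$ is therefore $-\dd\psi(\vec n_{\partial M})+\psi\,g_{\lambda_0}(\vec n_0,\nabla_{\vec n_0}\vec n_{\partial M})=-B\psi$. In short,
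\begin{equation}\label{eq:lin}
\dd\big(H_{\lambda_0},\Theta_{\lambda_0}\big)(0)=-(J,B).
\end{equation}
The elements of $\mathcal J:=\ker J\cap\ker B$ are called \emph{Jacobi fields}. Green's formula gives
\begin{equation}\label{eq:green}
\int_{\Sigma_0}\psi\,J\varphi=\int_{\Sigma_0}\varphi\,J\psi\qquad\text{whenever }B\varphi=B\psi=0.
\end{equation}

We use two classical facts from elliptic theory.
\begin{itemize}
\item[(E1)] The Neumann problem $\Delta\psi+\psi=f$, $\dd\psi(\vec n_{\partial M})=b$ has a unique solution $\psi\in C^{2,\alpha}(\Sigma_0)$ for every $(f,b)\in C^{0,\alpha}(\Sigma_0)\times C^{1,\alpha}(\partial\Sigma_0)$; see \cite[\S6.7]{GT}.\footnote{On a compact manifold, one solves the problem for smooth data by minimizing the energy. The energy estimate, which also gives uniqueness, and the local Schauder estimates bound $\|\psi\|_{C^{2,\alpha}}$ by the H\"older norms of the data. General data are uniform limits of smooth data with bounded H\"older norms.}
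\item[(E2)] A $C^{2,\alpha}$ solution of a smooth, possibly nonlinear, second-order elliptic equation with a smooth oblique first-order boundary condition is smooth up to the boundary; see \cite[\S11]{ADN}.
\end{itemize}
The operator $(J,B)$ differs from the isomorphism in (E1) by terms of order zero, which are compact. Hence
\begin{equation}\label{eq:fredholm}
(J,B)\colon C^{2,\alpha}(\Sigma_0)\longrightarrow C^{0,\alpha}(\Sigma_0)\times C^{1,\alpha}(\partial\Sigma_0)
\ \text{ is Fredholm of index }0.
\end{equation}

\subsection{Families of Killing fields}
If $K$ is a Killing field of $g_{\lambda_0}$ defined near $\Sigma_0$, its flow moves $\Sigma_0$ through free boundary hypersurfaces with mean curvature $h_0$. By \eqref{eq:lin}, the normal velocity $g_{\lambda_0}(K,\vec n_0)$ lies in $\mathcal J$. Such functions are called \emph{Killing-Jacobi fields}.

\begin{definition}[cf.~\cite{BPS}]\label{def:frame}
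The hypersurface $\Sigma_0$ is \emph{equivariantly nondegenerate} if every element of $\mathcal J$ is a Killing-Jacobi field. A \emph{smooth frame} on an open set $W\supset\Sigma_0$ is a family of Killing fields $K_1^\lambda,\dots,K_r^\lambda$ of $(W,g_\lambda)$, depending smoothly on $\lambda$, such that the functions
\[
\psi_i:=g_{\lambda_0}(K_i^{\lambda_0},\vec n_0),\qquad i=1,\dots,r,
\]
form a basis of the space of Killing-Jacobi fields.
\end{definition}

From now on, $\Sigma_0$ is equivariantly nondegenerate and a smooth frame on $W$ is given, so $\psi_1,\dots,\psi_r$ is a basis of $\mathcal J$. We take $\delta$ small enough that $T\subset W$.

\section{Flux across graphs}\label{sec:flux}

In this section, normals and integrals refer to $g_\lambda$ for a fixed $\lambda$. For a Killing field $K$ of $(W,g_\lambda)$, set $\Flux_\lambda(K):=\int_{\Sigma_0}g_\lambda(K,\vec n)$.

\begin{proposition}\label{prop:flux}
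Let $K$ be a Killing field of $(W,g_\lambda)$.
\begin{itemize}
\item[(A)] If $\Theta_\lambda(u)=0$ and $h\in\R$, then
\[
\int_{\Sigma_u}\big(H_\lambda(u)-h\big)\,g_\lambda(K,\vec n)=-h\,\Flux_\lambda(K).
\]
\item[(B)] If $\Sigma_0$ bounds a finite volume $\Omega\subset W$, then $\Flux_\lambda(K)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
The field $K$ is divergence free and tangent to $\partial M$, so the divergence theorem on $\Omega$ gives (B). Apply the same theorem to the regions $\{c\le s\le u(p)\}$ and $\{c\le s\le0\}$, for a constant $c$ with $-\delta<c<\min(0,\min u)$. This gives $\int_{\Sigma_u}g_\lambda(K,\vec n)=\Flux_\lambda(K)$.

Since $\nabla K$ is skew-symmetric, its trace over $T\Sigma_u$ vanishes. Equivalently, the tangential part of $K$ satisfies $\dv_{\Sigma_u}K^\top=H_\lambda(u)\,g_\lambda(K,\vec n)$. If $\Theta_\lambda(u)=0$, then the conormal of $\Sigma_u$ is $\vec n_{\partial M}$, and
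\[
\int_{\Sigma_u}H_\lambda(u)\,g_\lambda(K,\vec n)=\int_{\partial\Sigma_u}g_\lambda(K,\vec n_{\partial M})=0.
\]
The two identities together give (A).
\end{proof}

\section{Hypersurfaces through prescribed points}\label{sec:points}

A function in $\mathcal J$ that vanishes at all interior points of $\Sigma_0$ is zero. Thus the evaluations at interior points span the dual of $\mathcal J$, and we can choose interior points $p_1,\dots,p_r$ whose evaluations form a basis of it. After replacing the $K_i^\lambda$ by linear combinations with constant coefficients, we have $\psi_i(p_j)=\delta_{ij}$. The operator
\[
Pu:=\sum_{j=1}^r u(p_j)\,\psi_j
\]
is then a projection of $C^{2,\alpha}(\Sigma_0)$ onto $\mathcal J$, and $Pu=0$ if and only if $\Sigma_u$ contains $p_1,\dots,p_r$.

\begin{lemma}\label{lem:iso}
The operator $(J+P,B)\colon C^{2,\alpha}(\Sigma_0)\to C^{0,\alpha}(\Sigma_0)\times C^{1,\alpha}(\partial\Sigma_0)$ is an isomorphism.
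\end{lemma}

\begin{proof}
Since $P$ has finite rank, by \eqref{eq:fredholm} it suffices to prove injectivity. Suppose that $Jv+Pv=0$ and $Bv=0$. As $Pv\in\mathcal J$, formula \eqref{eq:green} gives
\[
\int_{\Sigma_0}(Pv)^2=-\int_{\Sigma_0}(Pv)\,Jv=-\int_{\Sigma_0}v\,J(Pv)=0.
\]
Thus $Pv=0$ and $Jv=0$. It follows that $v\in\mathcal J$, so $v=Pv=0$.
\end{proof}

\begin{lemma}\label{lem:pin}
Suppose that $u_k\to0$ in $C^{2,\alpha}$ and $\lambda_k\to\lambda_0$. For large $k$, a local isometry of $g_{\lambda_k}$ maps $\Sigma_{u_k}$ onto a graph $\Sigma_{v_k}$, preserving the chosen normals, with $Pv_k=0$ and $v_k\to0$ in $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
For $t\in\R^r$, let $I_t^\lambda$ be the time-one map of the flow of $\sum_i t_iK_i^\lambda$. For $(t,\lambda)$ near $(0,\lambda_0)$, it is a local isometry of $g_\lambda$ that preserves $\partial M$ and is defined on a fixed neighborhood of $\Sigma_0$. It is smooth in all variables, and $I_0^\lambda=\mathrm{id}$. Write $I_t^\lambda(p_j)=\big(q_j(t,\lambda),s_j(t,\lambda)\big)\in T$. This point lies on $\Sigma_u$ if and only if
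\[
G_j(t,u,\lambda):=s_j(t,\lambda)-u\big(q_j(t,\lambda)\big)=0.
\]
The $\R^r$-valued map $G=(G_1,\dots,G_r)$ is $C^1$, because the evaluation $(u,q)\mapsto u(q)$ is $C^1$ on $C^{2,\alpha}(\Sigma_0)\times\Sigma_0$. It vanishes at $(0,0,\lambda_0)$, where
\[
\frac{\partial G_j}{\partial t_i}=\dd s\big(K_i^{\lambda_0}(p_j)\big)=\psi_i(p_j)=\delta_{ij}.
\]
By the Implicit Function Theorem, there are $t^k\to0$ with $G(t^k,u_k,\lambda_k)=0$ for large $k$. Setting $I_k:=I_{-t^k}^{\lambda_k}$, this says that $I_k(\Sigma_{u_k})$ contains $p_1,\dots,p_r$.

The maps $I_k$ converge smoothly to the identity near $\Sigma_0$. Hence they preserve the chosen normals for large $k$, and the maps $p\mapsto I_k(p,u_k(p))$ converge to the inclusion in $C^{2,\alpha}$. Lemma~\ref{lem:graph} now provides $v_k$.
\end{proof}

\section{The deformation theorem}\label{sec:main}

We can now state and prove the Main Theorem in detail.

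\begin{theorem}\label{thm:main}
Let $(g_\lambda)_{\lambda\in\Lambda}$ be a smooth family of metrics on $M$. Let $\Sigma_0$ be an admissible, equivariantly nondegenerate, free boundary CMC hypersurface of $(M,g_{\lambda_0})$, with mean curvature $h_0$, that bounds a finite volume $\Omega$. Let $K_1^\lambda,\dots,K_r^\lambda$ be a smooth frame on an open set $W\supset\overline\Omega$, and choose $p_1,\dots,p_r$ as in Section~\ref{sec:points}.

Then there are neighborhoods $\mathcal U$ of $(h_0,\lambda_0)$ in $\R\times\Lambda$ and $\mathcal V$ of $0$ in $C^{2,\alpha}(\Sigma_0)$, and a smooth map $u\colon\mathcal U\to\mathcal V$ with $u(h_0,\lambda_0)=0$, such that the following hold for every $(h,\lambda)\in\mathcal U$.
\begin{itemize}
\item[(i)] The graph $\Sigma_{(h,\lambda)}:=\Sigma_{u(h,\lambda)}$ is a smooth admissible hypersurface diffeomorphic to $\Sigma_0$. In $(M,g_\lambda)$, it has free boundary and constant mean curvature $h$. It contains $p_1,\dots,p_r$.
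\item[(ii)] If $v\in\mathcal V$ and $\Sigma_v$ has free boundary and constant mean curvature $h$ in $(M,g_\lambda)$, then $\Sigma_v$ is congruent to $\Sigma_{(h,\lambda)}$. If $\Sigma_v$ also contains $p_1,\dots,p_r$, then the two coincide.
\end{itemize}
\end{theorem}

\begin{proof}
Near $(0,h_0,\lambda_0)$, consider the smooth map
\[
F(u,h,\lambda):=\big(H_\lambda(u)-h-Pu,\ \Theta_\lambda(u)\big)\in C^{0,\alpha}(\Sigma_0)\times C^{1,\alpha}(\partial\Sigma_0).
\]
It vanishes at $(0,h_0,\lambda_0)$. By \eqref{eq:lin}, its derivative in $u$ at this point is $-(J+P,B)$, which is an isomorphism by Lemma~\ref{lem:iso}. The Implicit Function Theorem gives neighborhoods $\mathcal U$ of $(h_0,\lambda_0)$ and $\mathcal V_0$ of $0$, and a smooth map $u\colon\mathcal U\to\mathcal V_0$ with $u(h_0,\lambda_0)=0$, such that for $v\in\mathcal V_0$ and $(h,\lambda)\in\mathcal U$,
\begin{equation}\label{eq:ift}
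F(v,h,\lambda)=0\quad\Longleftrightarrow\quad v=u(h,\lambda).
\end{equation}

\begin{claim}
After shrinking $\mathcal U$, statement (i) holds.
\end{claim}

Write $u=u(h,\lambda)$, so that $\Theta_\lambda(u)=0$ and $H_\lambda(u)-h=Pu$. Proposition~\ref{prop:flux}~(A), applied to $K_i^\lambda$, gives
\begin{equation}\label{eq:system}
\sum_{j=1}^r\left(\int_{\Sigma_u}g_\lambda(K_i^\lambda,\vec n)\,\psi_j\right)u(p_j)=-h\,\Flux_\lambda(K_i^\lambda),\qquad i=1,\dots,r.
\end{equation}
The right-hand side vanishes by Proposition~\ref{prop:flux}~(B). The matrix on the left is continuous in $(h,\lambda)$. At $(h_0,\lambda_0)$ it is the Gram matrix $\big(\int_{\Sigma_0}\psi_i\psi_j\big)$, so it is invertible if $\mathcal U$ is small. Thus $u(p_j)=0$ for all $j$, and $H_\lambda(u)=h$. The function $u$ is smooth by (E2), and the claim follows.

\begin{claim}
There is a neighborhood $\mathcal V\subset\mathcal V_0$ of $0$ such that, after shrinking $\mathcal U$, statement (ii) holds.
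\end{claim}

If $\Sigma_v$ is as in (ii) and contains $p_1,\dots,p_r$, then $F(v,h,\lambda)=0$, so $v=u(h,\lambda)$ by \eqref{eq:ift}. Suppose that the congruence statement fails for every choice of neighborhoods. Then there are $u_k\to0$ and $(h_k,\lambda_k)\to(h_0,\lambda_0)$ such that $\Sigma_{u_k}$ has free boundary and mean curvature $h_k$ in $(M,g_{\lambda_k})$, but is not congruent to $\Sigma_{(h_k,\lambda_k)}$. The congruent graphs $\Sigma_{v_k}$ given by Lemma~\ref{lem:pin} also have free boundary and mean curvature $h_k$, and $Pv_k=0$. Hence $F(v_k,h_k,\lambda_k)=0$. Since $v_k\to0$, \eqref{eq:ift} gives $v_k=u(h_k,\lambda_k)$ for large $k$, a contradiction.

Shrinking $\mathcal U$ once more so that $u(\mathcal U)\subset\mathcal V$ completes the proof.
\end{proof}

\begin{remark}
As in \cite{BPS}, the family is smooth as a map into $C^{2,\alpha}(\Sigma_0)$. It is in fact jointly smooth in $(p,h,\lambda)$. For small $\mathcal U$, the derivative $\partial_uF$ is invertible all along the family. It has smooth coefficients, so by linear Schauder regularity it is also invertible from $C^{m+2,\alpha}$ to $C^{m,\alpha}\times C^{m+1,\alpha}$ for every $m\geq0$. Applying the Implicit Function Theorem in these spaces at each point of the family, and using \eqref{eq:ift}, we see that $u\colon\mathcal U\to C^{m+2,\alpha}(\Sigma_0)$ is smooth.
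\end{remark}

\section{Killing fields defined only near the hypersurface}\label{sec:local}

The statement of \cite[Thm.~5.1]{BPS} allows local Killing fields, and its proof uses that they are defined near the enclosed region; see \cite[Rem.~3.3]{BPS}. This is our hypothesis $W\supset\overline\Omega$. Without it, the proof above gives an exact criterion, which plays the role of the invariant volume functional in \cite[Thm.~D]{BPSic1}.

\begin{proposition}\label{prop:local}
In Theorem~\ref{thm:main}, drop the assumption that $\Sigma_0$ bounds a finite volume, and let $W$ be any neighborhood of $\Sigma_0$. Then $\mathcal U$, $\mathcal V$ and $u$ can be chosen so that {\rm(i)} and {\rm(ii)} hold at every $(h,\lambda)\in\mathcal U$ satisfying
\begin{equation}\label{eq:criterion}
h\,\Flux_\lambda(K_i^\lambda)=0,\qquad i=1,\dots,r.
\end{equation}
If \eqref{eq:criterion} fails, then no graph $\Sigma_v$ has free boundary and constant mean curvature $h$ in $(M,g_\lambda)$.
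\end{proposition}

\begin{proof}
The region $\Omega$ was used only to make the right-hand side of \eqref{eq:system} vanish, and this is condition \eqref{eq:criterion}. The last assertion is Proposition~\ref{prop:flux}~(A) with $H_\lambda(v)=h$.
\end{proof}

The next example shows that the hypothesis $W\supset\overline\Omega$ cannot simply be omitted from Theorem~\ref{thm:main}.

\begin{example}
Let $M\subset\R^n\times\R$ be a smooth compact convex domain whose intersection with the slab $|z|<1$ is the solid cylinder $W=D^n\times(-1,1)$, and keep the Euclidean metric fixed. The disk $\Sigma_0=D^n\times\{0\}$ is a free boundary minimal hypersurface that bounds a finite volume. Here $J=\Delta$ and $B$ is the normal derivative, so $\mathcal J$ consists of the constants. These are generated by the Killing field $\partial_z$ on $W$, so $\Sigma_0$ is equivariantly nondegenerate. The flux of $\partial_z$ is the area of $D^n$, which is nonzero. By Proposition~\ref{prop:local}, every free boundary CMC hypersurface near $\Sigma_0$ is minimal.
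\end{example}

\end{document}
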